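\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{Optimal rates for stochastic convex optimization\\ under adversarial corruption, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of an expected convex Lipschitz loss over the Euclidean ball of $\bR^d$ from $N$ samples, of which $\eps N$ have been replaced by an adversary who sees the whole sample. We prove that the minimax excess risk at confidence $1-\delta$ is, up to absolute constants,
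\[
\sqrt{\frac{\log(1/\delta)}{N}}+\eps+\min\left\{\sqrt{\eps},\ \left(\frac{\eps^3d}{N}\right)^{1/4}\right\}.
\]
For $\gamma$-strongly convex losses the rate is $\min(r,r^2/\gamma)$, where $r$ is the quantity above. The third term is absent for linear losses and for oblivious adversaries, so it is the exact price of the adversary's adaptivity. In particular, a dimension-free sample size can guarantee accuracy of order $\sqrt\eps$ and no better. The rate is attained by the minimizer of a Fenchel--Legendre transform built from log-concave posteriors on random subsamples. We also show that no procedure adapts to an unknown $\eps$, and that the dimension-free rate of robust heavy-tailed mean estimation does not extend to convex losses.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study stochastic convex optimization when part of the sample is adversarially corrupted. Let $\Theta$ be a compact convex subset of the Euclidean unit ball $B_2^d$. Let $\cF$ be the set of convex $1$-Lipschitz functions on $(\bR^d,\norm{\cdot}_2)$ that vanish at $0$, with the topology of locally uniform convergence. A law $P$ on $\cF$ defines a risk and an excess risk,
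\[
F(x)=\bE_{f\sim P}f(x),\qquad \cE_P(x)=F(x)-\min_\Theta F .
\]
An adversary inspects $N$ independent draws from $P$ and replaces at most $k\in[N]$ of them. From the resulting list of functions one must find $\hat x\in\Theta$ with small excess risk. We write $\eps=k/N$, and $c,C$ denote positive absolute constants.

Without corruption, the optimal excess risk on $B_2^d$ is of order $N^{-1/2}$ in every dimension \cite{NY,SSSS}. The corrupted problem has been attacked by robust estimation of gradients \cite{Sever,PSBR,GLZW}. The sharpest of these results, due to Gao, Lowy, Zhou and Wright \cite{GLZW}, gives $\sqrt\eps+\sqrt{d/N}$ up to logarithms. It holds, and is optimal, in the larger model where only the covariance of the gradients is bounded, but it is void once $d\geq N$. For $\cF$, better bounds follow from two results on clean data. The first is due to Carmon, Livni and Yehudayoff.

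\begin{Theorem}[Theorem~1 in \cite{CLY}]\label{theo:CLY}
Let $\Theta=B_2^d$, $\alpha\in(0,1)$ and $N\geq 3d\log(40/\alpha)/\alpha+40/\alpha^2$. With probability at least $3/4$ over a clean sample, every $x\in\Theta$ whose empirical risk exceeds that of a minimizer $x^*$ of $F$ by at most $\alpha$ satisfies $\cE_P(x)\leq40\alpha$.
\end{Theorem}

A minimizer of the corrupted empirical risk minimizes the clean one up to $4\eps$, so Theorem~\ref{theo:CLY} applies to it. The second result is the stability of regularized empirical risk minimization \cite{BE,SSSS}. With penalty $\lambda\norm{x}_2^2/2$, its expected excess risk on clean data is at most $\lambda/2+C/(\lambda N)$, and the outliers move it by at most $2\eps/\lambda$. Together with the two-point lower bound for linear losses, these results give, at constant confidence,
\begin{equation}\label{eq:gap}
\frac1{\sqrt N}+\eps\ \lesssim\ \text{minimax excess risk}\ \lesssim\ \frac1{\sqrt N}+\eps+\min\left\{\sqrt\eps,\frac{d\log N}{N}\right\}.
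\end{equation}
To our knowledge, no better bound on either side was available. For $d=N$ large, \eqref{eq:gap} leaves the whole range from $\eps$ to $\sqrt\eps$ open.

The left-hand side of \eqref{eq:gap} is attained when the adversary must act before seeing the data. The gap is therefore an instance of a general question: does adaptivity help the adversary \cite{BLMT}? Blanc and Valiant \cite{BV} showed that it does not, if the sample size may grow polynomially and with the logarithm of the size of the sample space. For $\cF$, even after discretization, this logarithm is exponential in $d$. Separations are known for Gaussian mean testing \cite{CHLLN} and for a specially constructed class of distributions \cite{LBK}.

We close the gap in \eqref{eq:gap}, and neither side turns out to be sharp. Set
\begin{equation}\label{eq:rate}
r_0=\frac1{\sqrt N}+\eps+\min\left\{\sqrt\eps,\left(\frac{\eps^3d}{N}\right)^{1/4}\right\},\qquad r_t=r_0+\sqrt{\frac tN}.
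\end{equation}
The minimax excess risk on $B_2^d$ at confidence $1-e^{-t}$ is of order $r_t$, with no logarithmic loss and no relation imposed between $d$, $N$ and $\eps$. When $d=N$, corruption costs $\eps^{3/4}$.

Our method shares two features with the work of Depersin and Lecu\'e \cite{DL} on robust mean estimation. The first is to estimate a vector by minimizing the Fenchel--Legendre transform of a directional statistic that outliers can barely move. The second is to close a gap left by covering numbers by replacing the net with a Gaussian prior, and then to work with the posterior and a shift inequality. In \cite{DL} the statistic is a median of means and the prior yields a lower bound. Here the statistic is computed from posteriors, and they yield the upper bound. The net behind Theorem~\ref{theo:CLY} lets the adversary choose among $e^{cd}$ points. A shift inequality shows that it has much less freedom in moving a posterior.

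Section~\ref{sec:lower} states the lower bounds. Section~\ref{sec:upper} constructs the estimator and states the matching upper bound. Section~\ref{sec:proofs} contains the proofs.

\section{Deviation minimax lower bounds: the price of an adaptive adversary}\label{sec:lower}

A natural benchmark is oblivious corruption, where the data are i.i.d.\ from a law at total variation distance at most $\eps$ from $P$. The two risks then differ by at most $2\eps$ on $B_2^d$. Averaged stochastic gradient descent therefore has excess risk at most $C(\sqrt{t/N}+\eps)$ with probability $1-e^{-t}$, for $t\geq1$, in any dimension. The next result shows that this is out of reach against an adaptive adversary.

For $\gamma\geq0$, let $\cF_\gamma$ be the set of $f\in\cF$ such that $f-\gamma\norm{\cdot}_2^2/2$ is convex on $\Theta$. Thus $\cF_0=\cF$, and we read $r^2/0$ as $+\infty$. In this section $\Theta=B_2^d$, and both the estimator and the adversary may be randomized.

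\begin{Theorem}\label{theo:lower}
Let $d\geq1$, $k\in[N]$, $0\leq\gamma\leq1/2$ and $7\leq t\leq N$. For every estimator $\hat x$ there are a law $P$ on $\cF_\gamma$ and an adversary, replacing at most $k$ data by elements of $\cF_\gamma$, such that
\[
\bP\left[\cE_P(\hat x)\geq c\min\left(r_t,\frac{r_t^2}{\gamma}\right)\right]\geq e^{-t}.
\]
\end{Theorem}

The proof starts from the examples of \cite{SSSS,Feldman}, in which some directions are penalized by $F$ but by none of the sampled losses. On clean data these examples defeat only certain algorithms, since nothing forces an estimator into such a direction. We add many slightly profitable directions, each supported by a fraction of order $\eps$ of the data. The adversary finds a penalized direction that the sample has missed and makes it look profitable too. The estimator cannot tell which direction is the forged one, so it must either give up the profit or risk the penalty.

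The same construction has two further consequences.

\begin{Proposition}\label{prop:adapt}
Let $d\geq16N+241$. Suppose that on clean data $\cE_P(\hat x)\leq2^{-13}\eps$ with probability at least $3/4$, for every $P$ on $\cF$. Then, for some $P$ on $\cF$ and some adversary replacing at most $k$ data, $\cE_P(\hat x)\geq1/16$ with probability at least $1/2$.
\end{Proposition}

Thus, in high dimension, $C\sqrt N$ outliers ruin \emph{every} procedure that has the rate $N^{-1/2}$ on clean data. An optimal procedure has to be told $\eps$.

\begin{Proposition}\label{prop:heavy}
Let $d\geq4(16N+241)/\sqrt\eps$. Consider the laws $P$ on convex functions for which every measurable subgradient $g\in\partial f(x)$, at every $x$, satisfies $\bE gg^\top\preceq I_d$ and $\bE\norm{g}_2^2\leq4/\sqrt\eps$. For every estimator there are such a law and an adversary replacing at most $k$ data for which $\cE_P(\hat x)\geq c\eps^{1/4}$ with probability at least $1/512$.
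\end{Proposition}

For a mean, the rate under corruption is $\sqrt{\mathrm{Tr}(\Sigma)/N}+\sqrt{\norm{\Sigma}_{op}\eps}$ (see \cite{DL}). With the moments of Proposition~\ref{prop:heavy} and $N\geq\eps^{-3/2}$, this would be of order $\sqrt\eps$. Hence that rate does not extend to convex losses, and the dimension in the bound of \cite{GLZW} cannot be replaced by a trace.

\section{Convex programs}\label{sec:upper}

\subsection{Construction of the estimator}

We assume that $N\geq4$. We also assume that $\Theta$ has nonempty interior, since otherwise one can work in its affine hull. Put $n=\lfloor N/4\rfloor$ and
\begin{equation}\label{eq:param}
\lambda=r_0\mathbf 1\{\gamma<r_0\},\qquad \kappa=\max(\gamma,r_0),\qquad \omega=\frac{r_0^2}{\kappa},\qquad \beta=\frac{d+1/\eps}{\omega}.
\end{equation}
Let $f_1,\ldots,f_N$ be the observed losses. For $T\subset[N]$ with $|T|\geq n$, define
\[
H_T(x)=\frac1n\sum_{i\in T}f_i(x)+\frac\lambda2\norm{x}_2^2,\qquad \pi_T(dx)\propto e^{-\beta H_T(x)}\mathbf 1_\Theta(x)\,dx .
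\]
For losses in $\cF_\gamma$, the function $H_T$ is $\kappa$-strongly convex on $\Theta$. When $\lambda>0$, $\pi_T$ is the Gibbs posterior for the prior $\mathcal N(0,I_d/(\beta\lambda))$ restricted to $\Theta$. It is the regularized exponential mechanism that Gopi, Lee and Liu \cite{GLL} use for private optimization.

We write $\pi\phi=\int\phi\,d\pi$. The symbol $\bE_T$ denotes the average over $T$ when $m$ is uniform in $\{n,\ldots,2n-1\}$ and $T$ is uniform among the subsets of size $m$. Note that $|T^c|\geq N/2$. Our directional statistic and our estimator are
\begin{equation}\label{eq:estimator}
\varphi(v)=\bE_T\log\pi_Te^{\inr{v,\cdot}},\qquad \hat x\in\argmin_{x\in\bR^d}\ \sup_{v\in\bR^d}\big(\inr{x,v}-\varphi(v)\big).
\end{equation}
This convex program has an explicit solution. Indeed, $\varphi$ is convex and differentiable with $\varphi(0)=0$, so its Fenchel--Legendre transform is nonnegative and vanishes only at $\nabla\varphi(0)$. Therefore
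\begin{equation}\label{eq:barycenter}
\hat x=\bE_T\int x\,\pi_T(dx)\in\Theta .
\end{equation}
The estimator does not depend on the confidence level.

\subsection{The corruption model}

\begin{Assumption}\label{ass}
The functions $\tilde f_1,\ldots,\tilde f_N$ are i.i.d.\ with law $P$ on $\cF_\gamma$. The observed list $(f_1,\ldots,f_N)\in\cF_\gamma^N$ differs from $(\tilde f_1,\ldots,\tilde f_N)$ in at most $k$ positions. These positions and the inserted functions may depend on $P$ and on the clean sample in any way.
\end{Assumption}

Requiring the outliers to lie in $\cF_\gamma$ is no restriction. A function outside $\cF_\gamma$ is visibly corrupted and can be replaced by a fixed member of the class.

\subsection{Statistical bounds for $\hat x$}

Let $x^*$ minimize $F$ on $\Theta$. Let $\tilde H_T$ and $\tilde\pi_T$ be defined as $H_T$ and $\pi_T$, but from the clean sample. Put
\[
\Delta=\bE_T\pi_T\cE_P,\qquad R^2=\bE_T\pi_T\norm{\cdot-x^*}_2^2,\qquad a=\frac{2k}n,\qquad A=\frac1{\kappa n}+\frac\lambda2+\frac d\beta,
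\]
and define $\tilde\Delta$ and $\tilde R$ likewise from $\tilde\pi_T$. By \eqref{eq:barycenter} and convexity, $\cE_P(\hat x)\leq\Delta$. The following comparison of the clean and corrupted posteriors is the heart of the upper bound.

\begin{Lemma}\label{lem:key}
Let Assumption~\ref{ass} hold, and fix $t\geq1$ and $s>0$. There is an event of probability at least $1-3e^{-t}$, determined by the clean sample, on which the following hold for every admissible corruption:
\begin{align}
\tilde\Delta&\leq A+\frac{s\tilde R^2}2+\frac t{sn},\label{eq:clean}\\
\Delta&\leq\tilde\Delta+\frac a\kappa,\label{eq:high}\\
\Delta&\leq\tilde\Delta+2A+\Big(8\eps+12\sqrt{\frac tN}\Big)R+\frac1{2\beta a}+\frac{16a}{\kappa N}\Big(\frac{\beta a^2}{2\kappa}+2t\Big).\label{eq:low}
\end{align}
\end{Lemma}

The outliers displace a posterior by at most $a/\kappa$, and change it by at most $\beta a^2/(2\kappa)$ in relative entropy. The last term of \eqref{eq:low} is the \emph{product} of these two quantities, divided by $N$. For $\gamma=0$ and $\beta\asymp d/\lambda$, it is of order $(\eps/\lambda)^3d/N$. Balancing it against the bias $\lambda$ gives $(\eps^3d/N)^{1/4}$. Private mechanisms are known to be robust through their stability under group changes (see \cite{GH}). Here, however, a bound by the relative entropy alone would lose a factor $\eps/\lambda$.

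\begin{Theorem}\label{theo:upper}
Let Assumption~\ref{ass} hold with $\gamma\geq0$. For every $1\leq t\leq N$, with probability at least $1-3e^{-t}$, simultaneously for all admissible corruptions, the estimator \eqref{eq:estimator} satisfies
\[
\cE_P(\hat x)\leq C\min\left(r_t,\frac{r_t^2}\gamma\right).
\]
\end{Theorem}

\paragraph{Sample complexity.} Theorems~\ref{theo:lower} and~\ref{theo:upper} match. For $\gamma=0$, $\Theta=B_2^d$ and a small fixed failure probability, an accuracy $\alpha\leq c\eps$ is unattainable. Above that level, the number of samples needed is
\[
N\asymp\frac1{\alpha^2}+\frac{d\eps^3}{\alpha^4}\quad\text{if } C\eps\leq\alpha\leq c\sqrt\eps,\qquad\qquad N\asymp\frac1{\alpha^2}\quad\text{if } C\sqrt\eps\leq\alpha\leq c .
\]
Against an oblivious adversary, $N\asymp\alpha^{-2}$ in both ranges. For fixed $\alpha$ and $\eps$ in the first range, the ratio of the two sample complexities therefore grows linearly with $d$.

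\paragraph{Computation.} The proof bounds $\Delta$, which is the mean excess risk of a draw from the mixture $\bE_T\pi_T$. By Hoeffding's inequality and convexity, the average of $N$ independent such draws has excess risk at most $Cr_t$ with probability at least $1-4e^{-t}$. Each draw requires one random subset and one sample from a strongly log-concave density. Polynomial-time approximate samplers for such densities are given in \cite{GLL}.

\section{Proofs}\label{sec:proofs}

\paragraph{The hard instances.} Put $\eta=\eps/1024$. Let $J\geq1$ be an integer, and let $q\in(0,1/2]$ and $\Lambda\geq1$. Assume that
\begin{equation}\label{eq:cond}
\eta J\leq1,\qquad d\geq J(32qN+241).
\end{equation}
Let $p=\lceil32qN\rceil+240$. For $x\in\bR^d$, let $x_1,\ldots,x_J\in\bR^p$ be its first $J$ consecutive blocks of $p$ coordinates.

Two independent uniform vectors of $\{\pm p^{-1/2}\}^p$ have inner product above $1/2$ with probability at most $e^{-p/8}$. By a union bound, there is a set $W$ of $M=\lfloor e^{p/16}\rfloor$ unit vectors of $\bR^p$ with pairwise inner products at most $1/2$. Since $(1-q)^N\geq e^{-2qN}$,
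\begin{equation}\label{eq:free}
M(1-q)^N\geq e^{14}\geq2^{20}.
\end{equation}

For $\theta\in W^J$, a label $I\in\{0,\ldots,J\}$ and a set $U\subset[J]\times W$, consider the convex loss
\[
x\mapsto-\frac\Lambda2\inr{\theta_I,x_I}+\frac12\max_{(l,w)\in U}\Big(\inr{w,x_l}-\frac1{2\sqrt J}\Big)_+ .
\]
The first term is $0$ if $I=0$, and the second is $0$ if $U=\emptyset$. For $\Lambda=1$ this loss belongs to $\cF$. We define two laws for it.
\begin{itemize}
\item Under $Q_\theta$, the label equals each $l\in[J]$ with probability $\eta$, and $0$ otherwise. Independently, each pair $(l,w)$ with $w\neq\theta_l$ is put in $U$ with probability $q$, independently of the other pairs. The pairs $(l,\theta_l)$ are never in $U$.
\item For $j\in[J]$, the law $P_{\theta,j}$ is defined in the same way with two changes. The linear term is erased when $I=j$, and the pair $(j,\theta_j)$ is also put in $U$ with probability $q$.
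\end{itemize}
Note that $P_{\theta,j}$ does not depend on $\theta_j$.

\begin{Lemma}\label{lem:forge}
Fix $j$, draw $(\theta_l)_{l\neq j}$ uniformly, and draw the clean sample from $P_{\theta,j}$. There is an adversary who selects $\theta_j\in W$ and replaces at most $k$ data, such that the joint law of $\theta$ and the observed sample is within total variation distance $1/512$ of the following law: $\theta$ is uniform on $W^J$ and the sample has law $Q_\theta^{\otimes N}$.
\end{Lemma}

\begin{proof}
We may let the adversary know the variables $(I_i,U_i)_{i\leq N}$, since it can draw them from their conditional law given the sample. Call $w\in W$ \emph{free} if $(j,w)\notin U_i$ for all $i$, and let $Z$ be the number of free vectors. The adversary takes $\theta_j$ uniform among the free vectors, or arbitrary if $Z=0$. If at most $k$ data have label $j$, it adds $-\frac\Lambda2\inr{\theta_j,x_j}$ to each of them. Otherwise it changes nothing. By Markov's inequality, the latter case has probability at most $\eta N/k=1/1024$.

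Consider the array $(\mathbf 1\{(j,w)\in U_i\})_{i,w}$. Under $P_{\theta,j}$, the variable $Z$ is binomial with mean $z=M(1-q)^N$. Under $Q_\theta$, the array has its law under $P_{\theta,j}$ conditioned on $\theta_j$ being free. So, when $\theta_j$ is uniform, the array has density $Z/z$ with respect to its law under $P_{\theta,j}$. Given the array, $\theta_j$ is then uniform among the free vectors, which is the adversary's rule.

All the other variables are independent of the array and of $\theta_j$, and have the same law in both experiments. The total variation distance is thus at most
\[
\frac1{1024}+\bE\Big|\frac Zz-1\Big|\leq\frac1{1024}+\frac1{\sqrt z}\leq\frac1{512},
\]
by \eqref{eq:free}.
\end{proof}

\begin{Lemma}\label{lem:hard}
Assume also that $J\geq2$ and $q\geq4\Lambda\eta J$. For every estimator $\hat x$ with values in $B_2^d$, there are $\theta$, $j$ and an adversary such that $\cE_{P_{\theta,j}}(\hat x)\geq\Lambda\eta\sqrt J/32$ with probability at least $1/512$.
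\end{Lemma}

\begin{proof}
Fix $\theta\in W^J$ and $x\in B_2^d$. Put $u_l=\inr{\theta_l,x_l}$, so that $\sum_lu_l^2\leq1$. The risk $F_j$ of $P_{\theta,j}$ satisfies
\begin{equation}\label{eq:risk}
F_j(x)\geq-\frac{\Lambda\eta}2\sum_{l\neq j}u_l+\frac q2\Big(u_j-\frac1{2\sqrt J}\Big)_+,\qquad \min_{B_2^d}F_j\leq-\frac{\Lambda\eta(J-1)}{2\sqrt J}.
\end{equation}
For the second inequality, take the point with blocks $\theta_l/\sqrt J$ for $l\neq j$ and all other coordinates zero. It is never penalized.

Let $B=\{l:u_l\geq3/(4\sqrt J)\}$, and recall that $J-1\geq J/2$. If $j\in B$, then
\[
F_j(x)\geq-\frac{\Lambda\eta\sqrt J}{2}+\frac{q}{8\sqrt J}\geq0,
\]
so the excess risk is at least $\Lambda\eta\sqrt J/4$. If $|B|<J/256$, the Cauchy--Schwarz inequality gives, for every $j$,
\[
\sum_{l\neq j}u_l\leq\frac{3(J-1)}{4\sqrt J}+\frac{\sqrt J}{16},
\]
so the excess risk is at least $\frac{\Lambda\eta}2(\frac{\sqrt J}8-\frac{\sqrt J}{16})$. Whatever the size of $B$, the excess risk of $x$ is therefore at least $\Lambda\eta\sqrt J/32$ for at least $J/256$ values of $j$.

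Apply this to $x=\hat x$, when $\theta$ is uniform and the sample has law $Q_\theta^{\otimes N}$. For some $j$, the event $\{\cE_{P_{\theta,j}}(\hat x)\geq\Lambda\eta\sqrt J/32\}$ has probability at least $1/256$. By Lemma~\ref{lem:forge}, it has probability at least $1/512$ in the corrupted experiment. The same is then true for some fixed value of $(\theta_l)_{l\neq j}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{theo:lower}.} First let $\gamma=0$. Since $t\geq1$, it suffices to prove three separate lower bounds, by $\sqrt{t/N}$, by $\eps$, and by the minimum in \eqref{eq:rate}.

Let $P_\pm$ be the law of $x\mapsto\xi\inr{e_1,x}$, where $\xi\in\{-1,1\}$ has mean $\pm\rho$ and $0<\rho\leq1/2$. Let $E=\{\inr{e_1,\hat x}\geq0\}$. The excess risk is at least $\rho$ on $E$ under $P_+$, and on $E^c$ under $P_-$.

We have $\KL(P_+\|P_-)\leq3\rho^2$, so the Bretagnolle--Huber inequality gives
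\[
P_+^{\otimes N}(E)+P_-^{\otimes N}(E^c)\geq\tfrac12e^{-3N\rho^2}.
\]
For $\rho=\sqrt{t/(6N)}$, one of the two probabilities is at least $e^{-t/2}/4\geq e^{-t}$.

Next take $\rho=\eps/2$. Samples from $P_+$ and $P_-$ can be coupled so that they differ in $k/2$ positions on average. An adversary can thus turn the first into the second with probability at least $1/2$. One of the two failure probabilities is then at least $1/4$.

For the third bound, take
\[
\Lambda=1,\qquad J=\Big\lfloor\min\Big\{\frac1\eps,\sqrt{\frac d{128k}}\Big\}\Big\rfloor,\qquad q=4\eta J .
\]
If $J<2$, the minimum in \eqref{eq:rate} is at most $C\eps$ and there is nothing to prove. If $J\geq2$, then $q\leq1/256$ and $32qN+241=kJ/8+241\leq128kJ$, so \eqref{eq:cond} holds. With probability at least $1/512\geq e^{-t}$, Lemma~\ref{lem:hard} gives an excess risk of at least
\[
\frac{\eta\sqrt J}{32}\geq c\min\big\{\sqrt\eps,(\eps^3d/N)^{1/4}\big\}.
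\]
This proves the theorem for $\gamma=0$, with a constant that we call $c_0$.

Now let $0<\gamma\leq1/2$ and $\tau=\min\{1,c_0r_t/(4\gamma)\}$. To each $f\in\cF$ associate
\[
f^\tau(x)=\tfrac14\big(\tau f(x/\tau)+(\norm{x}_2-\tau)_+\big)+\tfrac\gamma2\norm{x}_2^2,\qquad x\in B_2^d .
\]
This function is $\gamma$-strongly convex and $1$-Lipschitz on $B_2^d$. Infimal convolution with $\norm{\cdot}_2$ extends it to an element of $\cF_\gamma$. Let $\Pi$ be the projection onto $B_2^d$. The risk $F^\tau$ of the transformed losses satisfies $F^\tau(x)\geq\frac\tau4F(\Pi(x/\tau))$ and $F^\tau(\tau x^*)\leq\frac\tau4F(x^*)+\frac{\gamma\tau^2}2$. Hence
\[
F^\tau(x)-\min_{B_2^d}F^\tau\geq\frac\tau4\cE_P(\Pi(x/\tau))-\frac{\gamma\tau^2}2 .
\]
Given an estimator $\hat x$ for $\cF_\gamma$, apply the case $\gamma=0$ to the estimator $\Pi(\hat x(f_1^\tau,\ldots,f_N^\tau)/\tau)$. With probability at least $e^{-t}$, the excess risk of $\hat x$ is at least $c_0\tau r_t/8\geq c\min(r_t,r_t^2/\gamma)$. \qed

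\paragraph{Proof of Proposition~\ref{prop:adapt}.} Take $J=\Lambda=1$ and $q=1/2$. Under $Q_\theta$, the excess risk of $x$ is at least $\frac\eta2(1-\inr{\theta_1,x_1})$. Since $2^{-13}\eps=\eta/8$, the hypothesis gives $\inr{\theta_1,\hat x_1}\geq3/4$ with probability at least $3/4$. By Lemma~\ref{lem:forge}, this event has probability at least $1/2$ in the corrupted experiment. On it, \eqref{eq:risk} gives an excess risk of at least $1/16$ for $P_{\theta,1}$. \qed

\paragraph{Proof of Proposition~\ref{prop:heavy}.} Take $\Lambda=\eta^{-1/2}$, $q=1/2$ and $J=\lfloor4/\sqrt\eps\rfloor$. The conditions of Lemma~\ref{lem:hard} hold, and the lemma gives an excess risk of at least $\sqrt{\eta J}/32\geq c\eps^{1/4}$. Any subgradient $g$ is the gradient of the linear term plus a vector of norm at most $1/2$. Hence $\bE\inr{g,v}^2\leq\Lambda^2\eta/2+1/2=1$ for every unit vector $v$, and $\bE\norm{g}_2^2\leq(J+1)/2\leq4/\sqrt\eps$. \qed

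\paragraph{Proof of Lemma~\ref{lem:key}.} We use two classical facts. The first is the Donsker--Varadhan inequality $\nu'h\leq\KL(\nu'\|\nu)+\log\nu e^h$. The second (see \cite{BL,Ledoux}) concerns a probability measure $\nu$ with density proportional to $e^{-V}$ on a convex body, where $V$ is $\alpha$-strongly convex. For every $L$-Lipschitz $\phi$,
\begin{equation}\label{eq:conc}
\log\nu e^{\phi-\nu\phi}\leq\frac{L^2}{2\alpha},\qquad\text{and hence}\qquad\mathrm{Var}_\nu(\phi)\leq\frac{L^2}\alpha .
\end{equation}

The next lemma is analogous to the Gaussian shift theorem used in \cite{DL}. It is known (see \cite{GLL}), and we include its short proof.

\begin{Lemma}\label{lem:shift}
Let $H,H'$ be continuous and $\kappa$-strongly convex on $\Theta$, with $H-H'$ $L$-Lipschitz, $L>0$. Let $\nu\propto e^{-\beta H}$ and $\nu'\propto e^{-\beta H'}$ on $\Theta$. Then, for every $1$-Lipschitz $\phi$,
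\[
\KL(\nu'\|\nu)\leq\frac{\beta L^2}{2\kappa},\qquad|\nu'\phi-\nu\phi|\leq\frac L\kappa,\qquad\nu H\leq\min_\Theta H+\frac d\beta .
\]
\end{Lemma}

\begin{proof}
With $\psi=\beta(H'-H)$ we have $\KL(\nu'\|\nu)=\log\nu'e^{\psi-\nu'\psi}$, and \eqref{eq:conc} gives the first bound. The second follows from the first, from \eqref{eq:conc}, and from the Donsker--Varadhan inequality with $h=\pm\beta L(\phi-\nu\phi)$.

For the third, assume that $\min_\Theta H=H(x_0)=0$, and let $\mathcal Z(\beta)=\int_\Theta e^{-\beta H}$. For $u\in(0,1]$, convexity gives $H(x_0+u(x-x_0))\leq uH(x)$. A change of variables then yields $\mathcal Z(\beta)\geq u^d\mathcal Z(u\beta)$. So the logarithmic derivative of the right-hand side at $u=1$, which equals $d-\beta\nu H$, is nonnegative.
\end{proof}

The function $H_T-\tilde H_T$ is $a$-Lipschitz and $\cE_P$ is $1$-Lipschitz, so Lemma~\ref{lem:shift} already gives \eqref{eq:high}. For the other two inequalities, write $\ell_f(x)=f(x)-f(x^*)$.

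\medskip\noindent\emph{Step 1: the held-out loss.} We claim that every list $(f_1,\ldots,f_N)\in\cF_\gamma^N$ satisfies
\begin{equation}\label{eq:heldout}
\bE_T\frac1{|T^c|}\sum_{i\notin T}\pi_T\ell_{f_i}\leq A .
\end{equation}
Fix $m$. Draw $T$ uniformly of size $m$ and $i$ uniformly in $T^c$, and let $V=T\cup\{i\}$. Given $V$, the index $i$ is uniform in $V$. Lemma~\ref{lem:shift} gives $\pi_T\ell_{f_i}\leq\pi_V\ell_{f_i}+1/(\kappa n)$. It also gives
\[
\frac1n\sum_{i\in V}\pi_V\ell_{f_i}\leq\pi_VH_V-H_V(x^*)+\frac\lambda2\leq\frac d\beta+\frac\lambda2 .
\]
Since $|V|\geq n$, \eqref{eq:heldout} follows. The inequality is deterministic, so it holds both for the clean list and for every corrupted list.

\medskip\noindent\emph{Step 2: the clean posteriors.} We turn \eqref{eq:heldout} into a deviation bound by averaging over sample sizes, an idea used in \cite{ACSZ}. Fix a permutation $\sigma$ of $[N]$. For $n\leq m\leq2n-1$, put
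\[
T_m=\sigma([m]),\qquad\xi_m=\tilde\pi_{T_m}\ell_{\tilde f_{\sigma(m+1)}},\qquad\rho_m^2=\tilde\pi_{T_m}\norm{\cdot-x^*}_2^2 .
\]
Given $(\tilde f_i)_{i\in T_m}$, the variable $\xi_m$ has mean $\tilde\pi_{T_m}\cE_P$ and lies in $[-\rho_m,\rho_m]$. Applying Hoeffding's lemma successively,
\[
\bE\exp\Big(\sum_{m=n}^{2n-1}\big[s(\tilde\pi_{T_m}\cE_P-\xi_m)-s^2\rho_m^2/2\big]\Big)\leq1 .
\]
By Jensen's inequality, this remains true when the exponent is averaged over $\sigma$. By \eqref{eq:heldout} for the clean list, the averaged exponent is at least $n[s(\tilde\Delta-A)-s^2\tilde R^2/2]$. Markov's inequality gives \eqref{eq:clean} with probability at least $1-e^{-t}$.

\medskip\noindent\emph{Step 3: the linear part.} Following \cite{CLY}, we subtract a tangent at $x^*$. Subdifferentiation commutes with expectation for finite convex integrands \cite{Bertsekas}. By optimality of $x^*$, there is thus a measurable choice $g_f\in\partial f(x^*)$ whose mean $\bar g$ satisfies $\inr{\bar g,x-x^*}\geq0$ on $\Theta$. We have $\norm{g_f}_2\leq1$. Put
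\[
D_f(x)=\ell_f(x)-\inr{g_f,x-x^*},\qquad\bar D=\bE_{f\sim P}D_f .
\]
Each $D_f$ is nonnegative and $2$-Lipschitz, and $\cE_P=\inr{\bar g,\cdot-x^*}+\bar D\geq\bar D$ on $\Theta$.

Let $e_T=\big\||T^c|^{-1}\sum_{i\notin T}g_{\tilde f_i}-\bar g\big\|_2$. For fixed $T$ we have $\bE e_T\leq\sqrt{2/N}$. By the bounded difference inequality, $\zeta_T=(e_T-\sqrt{2/N})_+$ satisfies $\bP[\zeta_T>u]\leq e^{-Nu^2/4}$, so $\bE e^{N\zeta_T^2/8}\leq2$. By Jensen's and Markov's inequalities, $\bE_T\zeta_T^2\leq8(t+\log2)/N$ with probability at least $1-e^{-t}$. On this event,
\begin{equation}\label{eq:linear}
(\bE_Te_T^2)^{1/2}\leq6\sqrt{t/N}.
\end{equation}

\medskip\noindent\emph{Step 4: truncation at the scale of the shift.} Fix $T$. Put $b=4a/\kappa$ and
\[
Y_f(x)=\min\big\{(D_f(x)-\tilde\pi_TD_f)_+,\ b\big\},\qquad\bar Y=\bE_{f\sim P}Y_f .
\]
The map $(f,x)\mapsto Y_f(x)$ depends on the sample only through $(\tilde f_i)_{i\in T}$, and $0\leq Y_f\leq\min(D_f,b)$.

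Lemma~\ref{lem:shift} gives $\pi_TD_f\leq\tilde\pi_TD_f+b/2$ for every $f$. Using also $(y-b/2)_+\leq y^2/(2b)$, we get
\[
D_f\leq\tilde\pi_TD_f+Y_f+(D_f-\tilde\pi_TD_f-b)_+\leq\tilde\pi_TD_f+Y_f+\frac{(D_f-\pi_TD_f)^2}{2b}.
\]
By \eqref{eq:conc}, $\mathrm{Var}_{\pi_T}(D_f)\leq4/(\beta\kappa)$. Integrating in $x\sim\pi_T$ and $f\sim P$ therefore yields
\begin{equation}\label{eq:trunc}
\pi_T\bar D\leq\tilde\pi_T\cE_P+\pi_T\bar Y+\frac1{2\beta a}.
\end{equation}

\medskip\noindent\emph{Step 5: change of measure.} We use a PAC-Bayesian argument \cite{Catoni} with a prior built from part of the sample, as in \cite{APS}. Here the prior is the unobserved clean posterior $\tilde\pi_T$. Let
\[
h_T=\frac1b\sum_{i\notin T}\Big(\frac{\bar Y}2-Y_{\tilde f_i}\Big),\qquad M_T=\tilde\pi_Te^{h_T}.
\]
For $y\in[0,1]$ we have $e^{-y}\leq1-y/2$. Hence $\bE[e^{h_T(x)}\mid(\tilde f_i)_{i\in T}]\leq1$ for every $x$, and so $\bE M_T\leq1$. With probability at least $1-e^{-t}$ we thus have $\bE_TM_T\leq e^t$. By concavity, on this event,
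\begin{equation}\label{eq:MT}
\bE_T\log(1+M_T)\leq\log(1+e^t)\leq2t .
\end{equation}
The event involves only the clean sample.

For any corruption, the Donsker--Varadhan inequality and Lemma~\ref{lem:shift} give $\pi_Th_T\leq\beta a^2/(2\kappa)+\log(1+M_T)$. Since $Y_f\leq D_f$ and $|T^c|\geq N/2$, this implies
\begin{equation}\label{eq:PB}
\pi_T\bar Y\leq\frac2{|T^c|}\sum_{i\notin T}\pi_TD_{\tilde f_i}+\frac{4b}N\Big(\frac{\beta a^2}{2\kappa}+\log(1+M_T)\Big).
\end{equation}
At most $k$ indices of $T^c$ are corrupted, and $|\ell_{f_i}(x)-\ell_{\tilde f_i}(x)|\leq2\norm{x-x^*}_2$. Therefore, for all $x\in\Theta$,
\begin{equation}\label{eq:swap}
\frac1{|T^c|}\sum_{i\notin T}D_{\tilde f_i}(x)\leq\frac1{|T^c|}\sum_{i\notin T}\ell_{f_i}(x)-\inr{\bar g,x-x^*}+(4\eps+e_T)\norm{x-x^*}_2 .
\end{equation}

Insert \eqref{eq:trunc}, \eqref{eq:PB} and \eqref{eq:swap} in the identity $\pi_T\cE_P=\pi_T\inr{\bar g,\cdot-x^*}+\pi_T\bar D$. The nonnegative quantity $\pi_T\inr{\bar g,\cdot-x^*}$ ends up with coefficient $-1$ and can be dropped. We obtain
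\begin{multline*}
\pi_T\cE_P\leq\tilde\pi_T\cE_P+\frac2{|T^c|}\sum_{i\notin T}\pi_T\ell_{f_i}+(8\eps+2e_T)\,\pi_T\norm{\cdot-x^*}_2\\
+\frac1{2\beta a}+\frac{16a}{\kappa N}\Big(\frac{\beta a^2}{2\kappa}+\log(1+M_T)\Big).
\end{multline*}
Now average over $T$. Use \eqref{eq:heldout} for the corrupted list, the Cauchy--Schwarz inequality with \eqref{eq:linear}, and \eqref{eq:MT}. This gives \eqref{eq:low}. The event of the lemma is the intersection of the three events from Steps 2, 3 and 5. \qed

\paragraph{Proof of Theorem~\ref{theo:upper}.} Put $\gamma'=\max(\gamma,r_t)$ and $\Omega=r_t^2/\gamma'=\min(r_t,r_t^2/\gamma)$. Then $\omega\leq\Omega$. Since $N/8\leq n\leq N/4$, we have $8\eps\leq a\leq16\eps$. The choice \eqref{eq:param} gives $A\leq10\omega$ and $1/(2\beta a)\leq\omega$.

If $\gamma'=\gamma$, strong convexity gives $\gamma'R^2\leq2\Delta$. If $\gamma'=r_t$, then $R\leq2$ gives $\gamma'R^2\leq4\Omega$. The same holds for the clean posteriors, so in all cases
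\begin{equation}\label{eq:growth}
\gamma'R^2/4\leq\Delta/2+\Omega,\qquad\gamma'\tilde R^2/4\leq\tilde\Delta/2+\Omega .
\end{equation}
We work on the event of Lemma~\ref{lem:key} with $s=\gamma'/2$. By \eqref{eq:clean} and \eqref{eq:growth}, $\tilde\Delta\leq10\Omega+\tilde\Delta/2+\Omega+16\Omega$. Hence $\tilde\Delta\leq54\Omega$.

Suppose first that $d\geq N/\eps$. Then $r_0^2\geq\eps$, so $a/\kappa\leq16\omega$, and \eqref{eq:high} gives $\Delta\leq70\Omega$.

Suppose now that $d<N/\eps$. Then $r_0^4\geq\eps^3d/N$, and $r_0^4\geq\eps^2/N$ always holds. Therefore
\[
\frac{16a}{\kappa N}\cdot\frac{\beta a^2}{2\kappa}\leq\frac C{\kappa r_0^2}\Big(\frac{\eps^3d}N+\frac{\eps^2}N\Big)\leq2C\omega .
\]
Since $\eps\leq\min(1,\kappa)$, $\kappa\geq\gamma$ and $t\leq N$, we also have
\[
\frac{\eps t}{\kappa N}\leq\min\Big\{\frac tN,\frac t{\gamma N}\Big\}\leq\Omega .
\]
Finally, by \eqref{eq:growth},
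\[
\Big(8\eps+12\sqrt{\frac tN}\Big)R\leq12r_tR\leq\frac{\gamma'R^2}4+144\Omega\leq\frac\Delta2+145\Omega .
\]
With these bounds, \eqref{eq:low} becomes $\Delta\leq\Delta/2+C\Omega$. In both cases $\cE_P(\hat x)\leq\Delta\leq C\Omega$. \qed

\end{document}
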